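\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sref}{S_{\mathrm{ref}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{On the critical point of all-to-all random quantum circuits with forced measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The all-to-all Haar random circuit with forced measurements is the basic mean field model for entanglement transitions under postselection. Nahum, Roy, Skinner and Ruhman solved an associated recursion on a tree, and conjectured that its threshold $r_c=(212+75\pi)/(362+75\pi)$ is also the critical measurement rate of the circuit. We prove that the circuit has its transition at this rate. Let the number of qubits tend to infinity. For $r<r_c$, a reference qubit stays entangled with the system for all time. For $r>r_c$, its entropy decays exponentially, and so does the operator entanglement per qubit. Moreover, the exponential rate of the postselection probability equals an explicit rational function for $r>r_c$ and is strictly smaller for $r<r_c$. The proof starts from the clean particle argument for the Random Batch Method. Its main new ingredient is a sharp inequality for one Haar gate acting on an arbitrary entangled input. Positivity of the operator entanglement density below $r_c$ is not proved.
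\end{abstract}

\section{Introduction}

Unitary dynamics spreads entanglement through a quantum system, and local measurements remove it. Their competition leads to phase transitions in random circuits \cite{SRN,LCF} and in the purification of mixed states \cite{GH1}. Related transitions occur in random tensor networks \cite{VPYL}. We consider the mean field model of Nahum, Roy, Skinner and Ruhman \cite{NRSR} shown in Algorithm \ref{alg:circuit}. The measurements are \emph{forced}: their outcomes are postselected and do not follow the Born rule.

\begin{algorithm}[H]
\caption{(All-to-all circuit on $N$ qubits with measurement rate $r\in(0,1)$)}\label{alg:circuit}
\begin{algorithmic}[1]
\State At Poisson rate $2(1-r)/(N-1)$, apply to each pair of qubits an independent Haar distributed gate $U\in U(4)$.
\State At Poisson rate $r$, apply to each qubit the projector $|0\rangle\langle 0|$.
\State Let $V$ be the time ordered product of all the operators applied during $[0,T]$.
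\end{algorithmic}
\end{algorithm}

We study three quantities. The first is the order parameter of Gullans and Huse \cite{GH2}. It is the von Neumann entropy $\Sref$ of a reference qubit in the normalized state proportional to
\begin{gather}
|0\rangle\otimes V|00\cdots0\rangle+|1\rangle\otimes V|10\cdots0\rangle .
\end{gather}
The other two are the operator entanglement entropy and the probability that the postselection succeeds,
\begin{gather}
S_n(V):=\frac{1}{1-n}\log\frac{\tr (VV^\dagger)^n}{(\tr VV^\dagger)^n},\qquad
\cP:=\big\|V|0\cdots0\rangle\big\|^2 .
\end{gather}
Here $S_1$ is defined by continuity.

For large $N$, the circuit around a given gate looks like a tree. In \cite{NRSR}, the recursion on this tree was linearized about pure states and mapped to a directed polymer \cite{DS}. This gave the threshold
\begin{gather}\label{eq:rc}
r_c=\frac{212+75\pi}{362+75\pi}\approx 0.749 .
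\end{gather}
The same work conjectured that \eqref{eq:rc} is the critical point of the circuit itself, and predicted exponential decay of $S_n/N$ above it. To our knowledge, the only rigorous bound on this critical point comes from percolation: the circuit falls into small pieces when $r>4/5$ \cite{NRSR}. The models solved in \cite{LWV,FNS} are trees from the outset. Rigorous results for systems with loops concern other settings, such as global random unitaries \cite{FHH}, shallow planar circuits \cite{MHM}, and exact complexity, which changes at the percolation threshold \cite{SHEF}. See \cite{Nambi} for a recent study of postselected criticality.

Our starting point is an idea of Jin and Li \cite{JL}. In the Random Batch Method \cite{JLL}, particles interact in small groups that are repeatedly drawn at random. Jin and Li call a particle \emph{clean} if the interactions that have influenced it form a tree. Almost all particles are clean as $N\to\infty$, and their law is obtained by iterating a few-body map. The mean field limit is thus found without averaging over many partners. Algorithm \ref{alg:circuit} is a random batch system with batches of size two, and the same argument applies to its geometry.

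There is one essential difference. Postselection passes influence backward as well as forward in time. For $r<4/5$ the tree of influences may therefore be infinite, and we have to cut it somewhere. The rest of the circuit then supplies the cut legs with a joint state. This state is independent of the gates in the tree, but it is unknown and may be entangled. For $r>r_c$ we use an inequality that holds for every such state and has exactly the constants of the linearized recursion. For $r<r_c$ we recover a product structure by conditioning, and show that nearly pure states cannot be consistent with the recursion.

The results are as follows, where $N\to\infty$ before $T\to\infty$.
\begin{enumerate}[(i)]
\item For $r>r_c$, both $\E \Sref$ and $\E S_n(V)/N$, $n\ge1$, decay exponentially in $T$ (Theorem \ref{thm:sub}).
\item For $r<r_c$, $\E \Sref$ is bounded below by a positive constant independent of $T$ (Theorem \ref{thm:super}).
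\item The rate $(NT)^{-1}\E\log\cP$ tends to an explicit rational function of $r$ for $r>r_c$, and stays strictly below that function for $r<r_c$ (Theorem \ref{thm:rate}).
\end{enumerate}
Hence the order parameter and the free energy both locate the transition at \eqref{eq:rc}. Two further predictions of \cite{NRSR} for $r<r_c$ are not proved here: that $S_n/N$ stays bounded away from zero, and that the memory lasts for a time exponential in $N$.

Section \ref{sec:setup} sets up the notations and the clean explorations. Sections \ref{sec:sub} and \ref{sec:super} treat the two phases, and section \ref{sec:rate} treats the postselection probability. Section \ref{sec:conclusion} lists the remaining questions. The inequality for one gate is proved in Appendix \ref{app:gate}.

\section{Preliminaries and notations}\label{sec:setup}

In this section we describe the circuit as a tensor network, adapt the notion of cleanness to it, and recall a fact about norms. Unless stated otherwise, the constants $c,C>0$ depend only on $r$.

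\subsection{Mathematical setup}

Gates and projectors are called \emph{events}, and their times and places form the \emph{geometry}. A gate is a tensor with four legs of dimension two. A \emph{wire} is a maximal piece of a world line without events. An end of a wire that is contracted with $|0\rangle$, as happens on both sides of a projector, is \emph{capped}. A wire joining two gates is an \emph{edge}. To \emph{cut} an edge is to put a projector on it.

The law of a gate is invariant under transposition and under unitaries on its legs. Also, $U(4)$ is connected and Zariski dense in the complex $4\times4$ matrices. Hence a nonzero holomorphic polynomial in the entries of the gates is almost surely nonzero. Substituting generic product tensors for the gates, one sees that all the tensors normalized below are almost surely nonzero.

Let $X$ be a complex normed space. The \emph{impurity} of a nonzero linear map $\Phi:\bbC^2\to X$ is
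\begin{gather}
h(\Phi):=\frac{\min_{|u|=1}\|\Phi u\|}{\max_{|u|=1}\|\Phi u\|}\in[0,1].
\end{gather}
For $\Phi:(\bbC^2)^{\otimes k}\to X$, let $h_i(\Phi)$ be the impurity of the map $u\mapsto(\Phi(u\otimes e))_e\in\ell_2(X)$. Here $u$ is placed on leg $i$, and $e$ runs over the standard basis of the other legs.

If $X$ is a Hilbert space, then $\Phi$ defines a density matrix $\varrho$ on the $k$ legs. In terms of its marginal $\varrho_i$,
\begin{gather}\label{eq:hS}
h_i(\Phi)=h(\varrho_i):=\frac{\sqrt{\det\varrho_i}}{\lambda_{\max}(\varrho_i)},\qquad
h(\varrho_i)^2\log2\le-\tr\varrho_i\log\varrho_i\le 2h(\varrho_i)\log 2 .
\end{gather}

Fix one leg of a gate as its \emph{root}. We call the other leg on the same side in time leg $1$, and the two opposite legs $2$ and $3$. Write the gate, or its transpose, as $U=[A\,|\,B]$ with $4\times2$ blocks. Legs $2,3$ index the rows, leg $1$ selects the block, and the root indexes the columns of each block. Rotate the basis of the root so that the first row of $A$ is $(\sqrt x,0)$. Invariance of the Haar measure gives the following facts.
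\begin{enumerate}[(a)]
\item The density of $x$ is $6x(1-x)$. The ratio $|B_{12}|^2/(1-x)$ is uniform on $[0,1]$ and independent of $x$.
\item Given the first row of $U$, the law of the other rows is invariant under $U(3)$. In particular $(A_{22},A_{32},A_{42})$ is a uniform unit vector, independent of the first row.
\item Given $A$, the law of $B$ is invariant under $B\mapsto BW$, $W\in U(2)$.
\end{enumerate}
Put $\xi_1:=|B_{12}|/\sqrt x$ and $\xi_2=\xi_3:=|A_{22}|/\sqrt x$. For $-1<z<2$, beta integrals give
\begin{gather}\label{eq:mellin}
\E\xi_1^{2z}=\Gamma(1+z)\Gamma(2-z),\qquad
\E\xi_2^{2z}=\frac{12}{(1+z)(2+z)(2-z)(3-z)} .
\end{gather}
We define $c_i:=\E\xi_i$ and
\begin{gather}\label{eq:theta}
c_1=\frac\pi4,\qquad c_2=c_3=\frac{64}{75},\qquad q:=\frac{2(1-r)}{2-r},\qquad \theta:=q(c_1+c_2+c_3).
\end{gather}
Then $\theta<1$ for $r>r_c$ and $\theta>1$ for $r<r_c$. This is the tree criterion of \cite{NRSR}.

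\subsection{Clean explorations}

A \emph{port} $(t,+)$ is an extra qubit that exists only during $[0,t]$. A port $(t,-)$ is one that exists only during $[t,T]$. While it exists, a port takes part in events at the rates of Algorithm \ref{alg:circuit}. Its leg at time $t$ is either open or capped.

We allow finitely many ports and $N+O(1)$ ordinary qubits, always with the pair rate $2(1-r)/(N-1)$. Except when we discuss $S_n(V)$, all other legs at time $0$ are capped and all other legs at time $T$ are traced out. The open ports then carry a random density matrix. For example, the reference qubit is an open port $(0,-)$. Opening a world line at time $t$ creates the two ports $(t,\pm)$.

An \emph{exploration} starts at some open ports, called roots, and follows wires away from them. A wire that meets a gate is continued along the three other legs of that gate. A wire that meets a projector or a time boundary ends there. We may also stop a wire according to a rule that depends only on the geometry seen so far; this produces an \emph{open end}. An end at time $T$ is called \emph{final}.

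\begin{definition}
An exploration is clean if every gate that it reveals joins the current wire to an ordinary qubit not met before.
\end{definition}

In the \emph{ideal} exploration, each wire has an independent exponential lifetime of rate $2-r$. Unless it is stopped or reaches a boundary first, it ends at a gate with a new qubit with probability $q$, and at a projector otherwise. The next lemma is the counterpart of the clean particle estimates in \cite[Section 3]{JL}.

\begin{lemma}\label{lmm:clean}
Suppose that there are at most $K$ ports, that the number of ordinary qubits is within $K$ of $N$, and that the rule reveals at most $K$ gates.
\begin{enumerate}[(i)]
\item There is a coupling under which the exploration is clean and agrees with the ideal one with probability at least $1-CK^2/N$.
\item Given a clean outcome, the revealed gates are independent Haar gates and form a forest. The remainder is an independent circuit with ports. It has one open port for each open end, the unexplored ports, and at most $CK$ new capped ports.
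\end{enumerate}
\end{lemma}

\begin{proof}
At most $4K$ wires are followed. Along each of them, projectors occur at rate $r$, gates with new ordinary qubits at rate $2(1-r)+O(K/N)$, and other gates at rate $O(K/N)$. The first event on the wire is therefore within $O(K/N)$ of the ideal one in total variation. This gives (i).

The Poisson processes are unconditioned away from the explored segments, and the rule does not look at the matrices of the gates. In a clean outcome, the explored part of each qubit is a single interval $[a,b]$. Its unexplored parts, when present, are ports $(a,+)$ and $(b,-)$. This gives (ii).
\end{proof}

\subsection{A review of nearly Euclidean norms}

Let $\cX_\delta$ be the class of normed spaces in which
\begin{gather}\label{eq:parallelogram}
\|y+z\|^2+\|y-z\|^2\le2(1+\delta)(\|y\|^2+\|z\|^2)\quad\text{for all }y,z.
\end{gather}
This class is closed under $\ell_2$-sums. For $1\le s\le2$, the Schatten norms satisfy McCarthy's inequality \cite{McC},
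\[
\|y+z\|_s^s+\|y-z\|_s^s\le2(\|y\|_s^s+\|z\|_s^s).
\]
Hence they satisfy \eqref{eq:parallelogram} with $1+\delta=2^{4/s-2}$, whatever the size of the matrices.

\begin{lemma}\label{lmm:euclid}
For each $\kappa>1$ there is $\delta>0$ with the following property. For any $X\in\cX_\delta$ and any linear $\Phi:\bbC^8\to X$, there is a linear map $\Phi'$ into a Hilbert space such that $\|\Phi'u\|\le\|\Phi u\|\le\sqrt\kappa\,\|\Phi'u\|$ for all $u$.
\end{lemma}

\begin{proof}
Otherwise there are spaces of dimension at most $8$, with $\delta\to0$, whose Banach--Mazur distance from Euclidean space exceeds $\sqrt\kappa$. A subsequence converges to a space that satisfies \eqref{eq:parallelogram} with $\delta=0$. Applying that inequality to $y\pm z$ gives equality. The limit is then Euclidean by the Jordan--von Neumann theorem, a contradiction.
\end{proof}

\section{The disentangled phase}\label{sec:sub}

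Above $r_c$ we obtain a bound for all $N$ and $T$.

\begin{theorem}\label{thm:sub}
Let $r>r_c$. There is $n_0=n_0(r)<1$ such that, for all $n\ge n_0$,
\begin{gather}
\E\Sref+\frac1N\E S_n(V)\le C\big(e^{-cT}+N^{-c}\big).
\end{gather}
\end{theorem}

The proof rests on the following inequality, in which the input $\Phi$ is arbitrary. It is proved in Appendix \ref{app:gate}.

\begin{proposition}\label{pro:gate}
Let $\Phi\neq0$ be a linear map from $(\bbC^2)^{\otimes3}$ to a Hilbert space. Contract it with legs $1,2,3$ of a Haar gate $U$, and let $\Phi_U$ be the resulting map on the root leg. Then
\begin{gather}\label{eq:gate}
\E h(\Phi_U)\le c_1h_1(\Phi)+c_2h_2(\Phi)+c_3h_3(\Phi).
\end{gather}
\end{proposition}

Fix $\kappa>1$ with $\kappa\theta<1$, and take $\delta$ from Lemma \ref{lmm:euclid}. Passing from $\Phi$ to $\Phi'$ changes each impurity by a factor at most $\sqrt\kappa$. Hence \eqref{eq:gate} holds for maps into any $X\in\cX_\delta$, with $\kappa c_i$ in place of $c_i$.

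Consider a path that starts at the root of a tree of gates. Its \emph{weight} is the product over its gates of $\kappa c_i$, where $i$ is the leg by which it leaves the gate.

\begin{lemma}\label{lmm:tree}
Take a finite rooted tree of independent Haar gates, some of whose ends are capped. Contract the other ends with a nonzero map into $X\in\cX_\delta$ that is independent of the gates. Then the expected impurity of the root is at most the total weight of the paths to the uncapped ends.
\end{lemma}

\begin{proof}
We use induction on the number of gates, for all $X\in\cX_\delta$ at once. Without gates, the impurity is $0$ for a capped end and at most $1$ otherwise.

In general, remove the gate at the root and call the remaining map $\Phi:(\bbC^2)^{\otimes3}\to X$. The expected impurity is at most $\sum_i\kappa c_i\E h_i(\Phi)$. Condition on the gates outside the $i$th subtree. Then $h_i(\Phi)$ is the impurity of the root of that subtree, contracted with a fixed map into $\ell_2(X)\in\cX_\delta$. The induction hypothesis applies to it.
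\end{proof}

We also need the effect of cutting an edge. Below, $W$ is Haar distributed on $U(2)$, and $u,v$ are independent uniform unit vectors in $\bbC^2$.

\begin{lemma}\label{lmm:cut}
Let $\Phi\ne0$ be a linear map from $\bbC^{2\times2}=\bbC^2\otimes\bbC^2$ to any normed space. Then, with an absolute constant $C$,
\[
\Big|\E\log\|\Phi(W)\|-\E\log\|\Phi(uv^{\mathsf T})\|-\tfrac12\Big|\le C\big(h_1(\Phi)+h_2(\Phi)\big).
\]
\end{lemma}

\begin{proof}
On each leg choose an orthonormal basis whose second vector attains the minimum in the definition of $h_i$. Let $E_{kl}$ be the corresponding matrix units, and normalize $\max_{k,l}\|\Phi(E_{kl})\|=1$. Let $g$ be either $W$ or $uv^{\mathsf T}$. Then $\|\Phi(g)\|\le|g_{11}|+C(h_1+h_2)$. Since $\E|g_{11}|^{-1}<\infty$,
\[
\E\log\|\Phi(g)\|\le\E\log|g_{11}|+C(h_1+h_2).
\]
Next take $k,l$ with $\|\Phi(E_{kl})\|=1$. Multiply the other row and the other column of $g$ by independent uniform phases. This preserves the law of $g$, so subharmonicity gives $\E\log\|\Phi(g)\|\ge\E\log|g_{kl}|=\E\log|g_{11}|$. Finally, $\E\log|g_{11}|$ equals $-1/2$ for $W$ and $-1$ for $uv^{\mathsf T}$.
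\end{proof}

The constant $1/2$ does not depend on the norm. This is what will control the operator entanglement.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
{\bf Step 1--Decay of the impurity.}
Consider a circuit with at most four open ports. View it as a map from these ports to the tensors on its uncapped boundary legs, and give the latter any norm in $\cX_\delta$. Let one of the ports be at time distance at least $d$ from all uncapped boundary legs. We claim that its impurity satisfies
\begin{gather}\label{eq:decay}
\E h\le C(e^{-cd}+N^{-c}).
\end{gather}
We also claim that this remains true after cutting any set of edges chosen independently of the matrices of the gates.

Explore $L=\lfloor(\log N)/5\rfloor$ generations of gates from the port, and stop the wires that leave the last generation. The coupling of Lemma \ref{lmm:clean} fails with probability at most $C9^L/N$. When it succeeds we apply Lemma \ref{lmm:tree}; cutting edges only removes paths.

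In the ideal exploration, the open ends have expected total weight at most $(\kappa\theta)^L$. Let $\tau_0,\tau_1,\dots$ be independent exponential variables of rate $2-r$. The ends on an uncapped boundary have expected total weight at most
\[
\sum_{k\ge0}(\kappa\theta)^k\,\bbP(\tau_0+\dots+\tau_k\ge d)
\le e^{-cd}\sum_{k\ge0}(\kappa\theta)^k\Big(1-\frac{c}{2-r}\Big)^{-k-1}.
\]
The series converges for small $c$, which proves \eqref{eq:decay}. With $d=T$ and \eqref{eq:hS}, we obtain the bound on $\E\Sref$.

\medskip
{\bf Step 2--The operator entanglement.}
Choose $s\in(1,2)$ with $2^{4/s-2}\le1+\delta$, and put $n_0=s/2$. Then
\[
S_{n_0}(V)=\frac{s}{1-n_0}\big(\log\|V\|_s-\log\|V\|_2\big).
\]
For each qubit in turn, cut its wire at time $T/2$ if that wire is an edge. By invariance, inserting $W$ in an edge does not change the law of the operator, and inserting $uv^{\mathsf T}$ has the same effect in law as cutting.

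Apply Lemma \ref{lmm:cut} with each of the two Schatten norms. The terms $1/2$ cancel. By \eqref{eq:decay} with $d=T/2$, each qubit changes $\E S_{n_0}$ by at most $C(e^{-cT}+N^{-c})$.

After all the cuts, the operator has rank at most $2^M$. Here $M$ counts the qubits with no event in $[0,T/2]$ or no event in $[T/2,T]$, so $\E M\le2Ne^{-T/2}$. This proves the bound for $n_0$, and $S_n$ is nonincreasing in $n$.
\end{proof}

\section{The entangled phase}\label{sec:super}

Below $r_c$, the reference qubit does not purify.

\begin{theorem}\label{thm:super}
Let $0<r<r_c$. Then
\begin{gather}
\inf_{T>0}\ \liminf_{N\to\infty}\E\Sref>0 .
\end{gather}
\end{theorem}

Linear instability of the tree recursion is not enough for this. Nearly pure legs may be in a state such as $(1-\e)|0\cdots0\rangle\langle0\cdots0|+\e|1\cdots1\rangle\langle1\cdots1|$, which the linearization does not describe. We remove such collective fluctuations by conditioning on auxiliary measurements. We then show that the impurity that is left is positive, and that it would be amplified if the legs were nearly pure.

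\subsection{Basic properties of ports}

The final boundary already supplies many legs that behave like traced ports. For this reason, adding a port has no effect in the limit.

\begin{lemma}\label{lmm:insens}
Fix $T$ and a finite list of ports. Let $\varrho$ be the state of some of the open ones, and let $f$ be continuous. Then $\E f(\varrho)$ changes by $o(1)$ as $N\to\infty$ if one adds an ordinary qubit. The same holds if one adds a port $(t,\pm)$, $0<t<T$, that is capped or traced out.
\end{lemma}

\begin{proof}
For an ordinary qubit $i$, consider the following conditions.
\begin{enumerate}[(1)]
\item It has no event.
\item It has no event after $t$.
\item After $t$, it has at least one projector and no gate.
\item It has no event before $t$.
\item Its only event before $t$ is a gate $U$ with an ordinary qubit that has no other event. Moreover, the marginals of $U|00\rangle$ have impurity at least $1-\e$.
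\end{enumerate}
Each condition has a positive limiting probability and is asymptotically independent for two different qubits. Hence the fraction of qubits satisfying it converges in $L^2$ to a positive constant. Since the ordinary qubits are exchangeable, conditioning a given one to satisfy it changes $\E f(\varrho)$ by $o(1)$.

Conditioning on (1) removes the qubit. Conditioning on (2), (3) or (4) turns it into a traced port $(t,+)$, a capped port $(t,+)$, or a capped port $(t,-)$, respectively. Conditioning on (5) removes its partner and turns it into a port $(t,-)$ that is traced through a matrix with singular value ratio at least $1-\e$. This matrix changes $\varrho$ by $O(\e)$. Letting $\e\to0$ finishes the proof.
\end{proof}

Write $h(t,\pm)$ for the impurity of an open port. We will use the following consequence of the definition of $h_i$. If an invertible matrix $M$ is applied to one leg of a tensor, then each $h_i$ remains at least $h(M)$ times its previous value.

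\begin{lemma}\label{lmm:transfer}
Let $\mathfrak a,\mathfrak b$ be two types of ports whose times lie in $[2,T-2]$ and differ by at most $L$. We also allow $\mathfrak a=(0,-)$. Then
\[
\E h(\mathfrak a)\ge c_L\,\E h(\mathfrak b)-o(1)\qquad(N\to\infty),
\]
where $c_L>0$ depends only on $r$ and $L$.
\end{lemma}

\begin{proof}
A gate whose legs $2$ and $3$ are capped reverses the direction of a wire. With probability bounded below in terms of $r$ and $L$, the exploration from $\mathfrak a$ reaches an open end of type $\mathfrak b$ through at most two such gates and no others. This chain acts as an almost surely invertible matrix $M$, independent of the remainder. The claim follows from Lemmas \ref{lmm:clean} and \ref{lmm:insens}.
\end{proof}

\subsection{Amplification on a finite tree}

Consider an explored tree without final ends. It defines a linear map $G$ from its open ends to its root. Put a unit vector $\alpha_b$ on each open end $b$, and let $\alpha=\otimes_b\alpha_b$. The \emph{gain} of the end $i$ is
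\begin{gather}\label{eq:gain}
a_i:=\frac{\big|\det G\big(\,\cdot\,\otimes\bigotimes_{b\ne i}\alpha_b\big)\big|}{|G\alpha|^2}.
\end{gather}
Given the geometry, the joint law of $(a_i)$ and $|G\alpha|$ does not depend on the vectors $\alpha_b$, by invariance.

We fix a time $t_*$, and call ports and open ends of type $(t_*,-)$ \emph{standard}. Thus a standard end arises when a wire that is moving forward is stopped at $t_*$.

\begin{lemma}\label{lmm:amplify}
Let $r<r_c$. There are $\ell<\infty$ and a rule with one standard root, both depending only on $r$, with the following properties. The rule reveals a bounded number of gates and stays in $[t_*-\ell,t_*+\ell]$. If this interval lies in $(0,T)$, then the number $Y$ of standard ends with gain greater than $2$ satisfies $\E Y>1$ in the ideal exploration.
\end{lemma}

\begin{proof}
First work on the whole time axis and explore $n$ generations of gates. Consider the wires leaving the last generation. If such a wire starts before $t_*$ and moves forward, follow it until $t_*$ or until its first event. If that event is a gate, stop its three new wires at once. Stop all the other wires at once.

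Fix a path with $n$ gates from the root to a standard end $i$. Contracting the side branches turns its gates into matrices $M_1,\dots,M_n$. Then
\[
a_i=\prod_{k=1}^n\frac{|\det M_k|}{|M_k\beta_k|^2},
\]
where $\beta_k$ is the unit vector in the direction of $M_{k+1}\cdots M_n\alpha_i$. The three vectors entering the $k$th gate are independent of that gate. Hence the factors are independent, and each has the law of $\xi_1$, $\xi_2$ or $\xi_3$, according to the leg used by the path.

The expressions \eqref{eq:mellin} are invariant under $z\mapsto1-z$. So $\log\xi_j$ is symmetric under the law weighted by $\xi_j/c_j$. It is also nondegenerate and has all moments. Denote the weighted expectation by $\tilde\E$, and let $w$ be the product of the $c_j$ along the path. By the central limit theorem, for large $n$ and uniformly over the paths,
\[
\bbP(a_i>2)=w\,\tilde\E\big[a_i^{-1};a_i>2\big]\ge\tfrac14e^{-n^{2/3}}w .
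\]
Summing over the paths gives $\E Y\ge\frac14e^{-n^{2/3}}\theta^nb_n$, with $b_n$ as follows. A walk starts forward from $t_*$ and makes exponential flights of rate $2-r$. After each flight it reverses with probability $c_1/(c_1+c_2+c_3)$. Then $b_n$ is the probability that flight $n+1$ crosses $t_*$ forward.

Observed at the starts of its forward runs, this walk has independent symmetric increments. It therefore crosses $t_*$ infinitely often, and $\sum_nb_n=\infty$. Since $\theta>1$, some $n$ gives $\E Y>1$.

Finally, stop every wire that reaches $t_*\pm\ell$. This does not change the law of the gain along a path that is kept. Hence $\E Y>1$ still holds for large $\ell$.
\end{proof}

\subsection{The mean field limit and its product structure}

The construction in this subsection adapts two known ideas. One is the use of exchangeable limits in the cavity method \cite{Pan}. The other is that conditioning on a random set of observations removes correlations; see \cite{Mon} and, for quantum states, \cite{BH}.

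Fix $T$ and $t_*\in(0,T)$. Take a rule with $k$ standard roots that reveals a bounded number of gates and has its open ends in $(0,T)$. Add unexplored standard ports indexed by $\pm1,\dots,\pm m$, called \emph{spectators}. Let $\cO$ be the set of open ends. Let $\ft$ be the shape of the explored forest, with the kind of each end recorded but not the times. It takes finitely many values.

Every sequence $N\to\infty$ has a subsequence along which, for all $m$, the joint law of $\ft$ and of the remainder's state on $\cO$ and the spectators converges. The same subsequence can be used for countably many rules. The limits are consistent in $m$ by Lemma \ref{lmm:insens}. They define a random state $\varrho$ on $\cO$ and infinitely many spectators. Given $\ft$, its law is invariant under finite permutations of the standard ends and spectators together.

Attach the forest to $\varrho$, using independent Haar gates. This applies a completely positive map $\cT$ from $\cO$ to the roots, and $\tr\cT(\varrho_{\cO})>0$ almost surely. Let $\varrho'$ be the resulting normalized state. By Lemma \ref{lmm:clean}, it is the limiting state of the roots and spectators in the full circuit. Hence it is exchangeable in all of these qubits. By Lemma \ref{lmm:insens}, its law on the spectators does not depend on the rule or on $k$.

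Now measure the spectators of negative index with a fixed informationally complete qubit measurement having finitely many outcomes. Let $\gamma$ be the sequence of outcomes. We write $\bbP$ for the law under which $\gamma$ follows the Born rule for $\varrho$, and $\bbP'$ for the law under which it follows the Born rule for $\varrho'$. Under $\bbP$ and given $\ft$, the gates are independent of $(\varrho,\gamma)$.

By martingale convergence, every finite set $S$ of unmeasured qubits has a conditional state $\varrho_S^\gamma$, and
\begin{gather}\label{eq:tilt}
\frac{d\bbP'}{d\bbP}=\frac{\tr\cT(\varrho^\gamma_{\cO})}{\tr\cT(\varrho_{\cO})}.
\end{gather}
Put $j_i:=h(\varrho_i^\gamma)$ for standard ends and positive spectators $i$. Let $j'_1,\dots,j'_k$ be the impurities of the roots in the state proportional to $\cT(\varrho_{\cO}^\gamma)$.

\begin{lemma}\label{lmm:product}
The empirical law of the $j_i$ over the positive spectators converges to a random probability measure $\Pi$ on $[0,1]$, and the following hold.
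\begin{enumerate}[(i)]
\item For a standard end or positive spectator $i\notin S$, one has $\varrho^\gamma_{S\cup\{i\}}=\varrho^\gamma_S\otimes\varrho_i^\gamma$ almost surely.
\item Under $\bbP$ and given $(\ft,\Pi)$, the $j_i$ of the standard ends are independent with law $\Pi$.
\item Under $\bbP'$ and given $\Pi$, the variables $j_1',\dots,j_k'$ are independent with law $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure $S$ and $i$ in the same way, and denote all outcomes by $Z$. By exchangeability, the conditional mutual informations satisfy
\[
I(Z_S;Z_i\mid Z_{-1},\dots,Z_{-m},\varrho)=I(Z_S;Z_{-m-1}\mid Z_{-1},\dots,Z_{-m},\varrho).
\]
By the chain rule, the sum of the right sides over $m$ is at most the entropy of $Z_S$. So they tend to zero, and $Z_S$ and $Z_i$ are independent given $(\varrho,\gamma)$. Informational completeness gives (i).

The existence of $\Pi$ and (ii) follow from de Finetti's theorem. By (i), attaching the forest does not change the conditional states of the positive spectators. Hence (iii) follows from de Finetti's theorem applied to $\varrho'$.
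\end{proof}

From now on let $r<r_c$ and $\ell+2\le t_*\le T-\ell-2$. Apply the rule of Lemma \ref{lmm:amplify} repeatedly at its standard ends. In the ideal exploration, these ends form a Galton--Watson process with mean offspring at least $\E Y>1$. Its survival probability $\zeta>0$ depends only on $r$.

\begin{lemma}\label{lmm:positive}
$\bbP'$-almost surely, $\Pi((0,1])\ge\zeta/2$.
\end{lemma}

\begin{proof}
Each standard end continues to time $T$ without an event with probability at least $e^{-2T}$. If the Galton--Watson process survives, this happens almost surely for some end. So there is $L=L(r,T)$ such that the ideal exploration of $L$ generations has a final end with probability at least $\zeta/2$. We use this rule for each of $k$ roots.

Suppose that the tree of root $a$ has a final end. Choose a vector $\Psi\neq0$ with $\varrho_{\cO}^\gamma\ge\Psi\Psi^\dagger$. Contract the forest with $\Psi$, and cap all the other roots and final ends. This gives a $2\times2$ matrix $M$, and the marginal of $\cT(\varrho^\gamma_{\cO})$ on $a$ is at least $MM^\dagger$.

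The polynomial $\det M$ in the entries of the gates is not identically zero. Indeed, replace each gate on the path from $a$ to the final end by the identity along the path, tensored with generic vectors on its other two legs. Replace all other gates by generic product tensors. Then $M$ is a nonzero multiple of the identity.

Hence $j'_a>0$ almost surely under $\bbP$, and so under $\bbP'$. The shape $\ft$ has the ideal law under both measures. By Lemma \ref{lmm:product}(iii),
\[
\E'\big[\Pi(\{0\})^k\big]=\bbP'(j_1'=\dots=j_k'=0)\le(1-\zeta/2)^k .
\]
The law of $\Pi$ under $\bbP'$ does not depend on the rule or on $k$. Letting $k\to\infty$ gives the claim.
\end{proof}

\subsection{Persistence of entanglement}

We now combine the amplification with the product structure.

\begin{proposition}\label{pro:bulk}
Let $0<r<r_c$. There is $c>0$ such that $\liminf_N\E h(t_*,-)\ge c$ whenever $\ell+2\le t_*\le T-\ell-2$.
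\end{proposition}

\begin{proof}
Let $\e$ be the lower limit. Take the mean field limit along a subsequence that attains it, with the rule of Lemma \ref{lmm:amplify}. In this proof, $o(1)$ and convergence refer to $\e\to0$, uniformly in $T$ and $t_*$. For random variables they are meant in $\bbP$-probability.

\medskip
{\bf Step 1--A quantile.}
The variable $Y$ is bounded and $\E Y>1$. So we can fix $\omega\in(0,\zeta/2)$, depending only on $r$, such that
\[
\omega_1:=\E\big[1-(1-\omega)^Y\big]>\omega .
\]
Let $\eta:=\sup\{y:\Pi([y,1])\ge\omega\}$. Then $\Pi((\eta,1])\le\omega\le\Pi([\eta,1])$. By Lemma \ref{lmm:positive}, $\eta>0$ holds $\bbP'$-almost surely. By Lemma \ref{lmm:product}(iii),
\begin{gather}\label{eq:upperq}
\bbP'(j_1'>\eta)\le\omega .
\end{gather}

\medskip
{\bf Step 2--The open ends are nearly pure.}
By Lemmas \ref{lmm:insens} and \ref{lmm:transfer}, $\E\sum_{b\in\cO}h(\varrho_b)\le C\e$. Let $\alpha_b$ be a top eigenvector of $\varrho_b$, and let $\alpha=\otimes_b\alpha_b$. Then
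\[
1-\alpha^\dagger\varrho_{\cO}\alpha\le\sum_{b\in\cO}h(\varrho_b)^2 .
\]
The average of $\varrho^\gamma_{\cO}$ over $\gamma$ is $\varrho_{\cO}$. Hence both states equal $\alpha\alpha^\dagger+o(1)$.

There are no final ends, so $\cT(\cdot)=G\cdot G^\dagger$. The norm of $G$ is bounded, and $|G\alpha|$ has a fixed law with no atom at zero. Thus the density \eqref{eq:tilt} tends to $1$, and
\begin{gather}\label{eq:tv}
\|\bbP'-\bbP\|_{TV}=o(1).
\end{gather}

Let $i$ be a standard end. Let $\mu_i$ be the top eigenvalue of $\varrho^\gamma_{\cO\setminus\{i\}}$, with unit eigenvector $\beta_i$. Then $\mu_i\to1$, and $\beta_i-\otimes_{b\ne i}\alpha_b\to0$ for a suitable phase. Lemma \ref{lmm:product}(i) gives $\varrho_{\cO}^\gamma\ge\mu_i\,\varrho_i^\gamma\otimes\beta_i\beta_i^\dagger$. The determinant is monotone on positive matrices, so \eqref{eq:hS} and \eqref{eq:gain} give
\begin{gather}\label{eq:amplified}
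j_1'\ge\frac{\mu_i\,|\det G(\cdot\otimes\beta_i)|\,\lambda_{\max}(\varrho_i^\gamma)}{\tr (G\varrho_{\cO}^\gamma G^\dagger)}\,j_i=(a_i-o(1))\,j_i .
\end{gather}
Note that the error is relative to $j_i$, however small $j_i$ may be.

\medskip
{\bf Step 3--Comparison.}
Mark a standard end $i$ if $j_i\ge\eta$ and an independent trial of success probability $\omega/\Pi([\eta,1])$ succeeds. By Lemma \ref{lmm:product}(ii), under $\bbP$ and given $\ft$, the marks are independent and have probability $\omega$.

Given $\ft$, $\varrho$, $\gamma$ and the marks, the law of the gains depends only on $\ft$. Therefore some marked end has gain greater than $2$ with probability $\omega_1$. By \eqref{eq:amplified}, $\bbP(j_1'\ge\frac32\eta)\ge\omega_1-o(1)$. Using \eqref{eq:tv} and $\eta>0$, we get
\[
\bbP'(j_1'>\eta)\ge\omega_1-o(1).
\]
This contradicts \eqref{eq:upperq} if $\e$ is smaller than a constant depending only on $r$.
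\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
For $T\ge2\ell+4$, Proposition \ref{pro:bulk} with $t_*=\ell+2$ and Lemma \ref{lmm:transfer} give $\liminf_N\E h(0,-)\ge c$. For smaller $T$, the port has no event with probability at least $e^{-2T}$, and then $h=1$. The theorem follows from \eqref{eq:hS} and Jensen's inequality.
\end{proof}

\section{The postselection probability}\label{sec:rate}

The same point is a singularity of the free energy of the circuit. Define
\begin{gather}
\Lambda(r):=(1-r)\Big(\frac{4(1-r)}{2-r}-\frac{11}6\Big).
\end{gather}

\begin{theorem}\label{thm:rate}
If $r>r_c$, then
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\Big|\frac{\E\log\cP}{NT}-\Lambda(r)\Big|=0 .
\]
If $0<r<r_c$, then
\[
\limsup_{T\to\infty}\limsup_{N\to\infty}\frac{\E\log\cP}{NT}<\Lambda(r).
\]
\end{theorem}

We first compute the error in Lemma \ref{lmm:cut} for Hilbert norms.

\begin{lemma}\label{lmm:deficit}
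Let $\Phi\neq0$ map $\bbC^{2\times2}$ into a Hilbert space, and let $\varrho$ be its state. Then
\[
\E\log\|\Phi(W)\|^2-\E\log\|\Phi(uv^{\mathsf T})\|^2=1-D(\varrho).
\]
Here $D$ is continuous, $0\le D\le1$, and $D(\varrho)=0$ if and only if $h(\varrho_1)h(\varrho_2)=0$.
\end{lemma}

\begin{proof}
First let $\Phi$ be scalar. By invariance we may take $\Phi(g)=g_{11}+sg_{22}$ with $0\le s\le1$. The entries $W_{11}$ and $W_{22}$ have equal moduli and a uniform relative phase, so the first expectation is $-1$. The second is $-1+\int_0^1\log(y+s^2(1-y))\,dy$. Their difference is $1-\phi(s)$, where
\[
\phi(s)=\frac{s^2\log(1/s^2)}{1-s^2}\in[0,1].
\]
In general, $\log\|y\|^2$ differs by a constant from $\E\log|\langle\xi,y\rangle|^2$, with $\xi$ a standard complex Gaussian vector. Hence $D(\varrho)=\E\phi(h(M))$ for a Gaussian $2\times2$ matrix $M$ with covariance $\varrho$. This is continuous in $\varrho$. It vanishes exactly when all the matrices in the range of $\varrho$ are singular. A space of singular $2\times2$ matrices has a common image or a common kernel, which means that one marginal is pure.
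\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Cut all the edges, in any order that is independent of the matrices of the gates. There are $(1-r)NT$ gates and $2q(1-r)NT+O(N)$ edges on average.

After the cuts, a gate with four capped legs contributes $\E\log|U_{11}|^2=-11/6$ to $\E\log\cP$. At most $N$ gates have a final leg, and each of them contributes between $-11/6$ and $0$. By Lemma \ref{lmm:deficit},
\begin{gather}\label{eq:sumrule}
\E\log\cP=NT\Lambda(r)-\E\sum_{\text{cuts}}D+O(N),
\end{gather}
where $D$ is evaluated on the state of the two legs at the moment they are cut. The identity still holds if some final legs are capped along the way. Indeed, each of these at most $N$ operations changes $\E\log\cP$ by at most $1$.

Let $r>r_c$. For every $\e>0$, compactness gives $D\le\e+C_\e h$, where $h$ is the impurity of the future side of the cut. Sum over the gates at which the edges begin, using the Mecke formula for Poisson processes. By \eqref{eq:decay},
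\[
\E\sum_{\text{cuts}}D\le2N\int_0^T\Big(\e+C_\e\big(e^{-c(T-t)}+N^{-c}\big)\Big)dt .
\]
This proves the first claim.

Let $r<r_c$, and let $\varrho^t$ be the state of the two ports $(t,\pm)$. We claim that
\begin{gather}\label{eq:Dlower}
\liminf_N\E D(\varrho^t)\ge c\qquad\text{for }\ell+2\le t\le T-\ell-2 .
\end{gather}
Take $k$ ports of type $(t,-)$. By exchangeability and Jensen's inequality, $\E h_1h_2\ge(\E h_1)^2-1/k$. By Lemma \ref{lmm:insens} and Proposition \ref{pro:bulk}, two such ports therefore satisfy $\liminf_N\E h_1h_2\ge c$. The chain in the proof of Lemma \ref{lmm:transfer} transfers this bound to the pair $(t,\pm)$, at the cost of a constant factor. Lemma \ref{lmm:deficit} and compactness now give \eqref{eq:Dlower}.

Keep the gate rate fixed and raise the projector rate $m$ continuously from $r$ to $r'$, by adding Poisson points. Then cut the remaining edges, for which $D\ge0$. An added projector either cuts an edge, or caps a final leg, or falls on a capped wire. In the last case it has no effect and $D=0$. Thus
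\[
\E\sum_{\text{cuts}}D\ge N\int_r^{r'}\!\!\int_0^T\Big(\E_mD(\varrho^t)-e^{-(T-t)}\Big)dt\,dm .
\]
After a change of time scale, the circuit with projector rate $m$ is Algorithm \ref{alg:circuit} with parameter $m/(1-r+m)$. This is smaller than $r_c$ if $r'$ is close to $r$. The second claim follows from \eqref{eq:sumrule}, \eqref{eq:Dlower} and Fatou's lemma.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The all-to-all circuit with forced measurements has its transition at the tree threshold \eqref{eq:rc}, both for the reference qubit and for the postselection probability. Clean explorations reduce the circuit to a finite tree with an unknown state on its ends. Proposition \ref{pro:gate} shows that this state is forgotten above $r_c$, and Proposition \ref{pro:bulk} shows that it cannot be nearly pure below $r_c$.

The point $r=r_c$ itself is not covered. For $r<r_c$, our argument does not exclude that most of the impurity is shared collectively among the legs. It therefore gives no extensive lower bound on $S_n(V)$ that is uniform in $T$. That bound, and the behavior at times growing with $N$, remain open.

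\appendix

\section{Proof of Proposition \ref{pro:gate}}\label{app:gate}

Write $h_i=h_i(\Phi)$, $F=\E h(\Phi_U)$ and $R=\sum_ic_ih_i$. Since $F\le1$, and $F=0$ when $R=0$, we may assume $0<R<1$. Put $p_i=c_ih_i/R$, so that $\sum_ip_i=1$.

Normalize $\Phi$. The smaller eigenvalue of its $i$th marginal is then $\lambda_i=h_i^2/(1+h_i^2)\le1/2$. Put $\mu=\lambda_2+\lambda_3$. Below, $|\cdot|$ is the Euclidean or Frobenius norm. We use facts (a)--(c) of section \ref{sec:setup} and the moments
\[
\E x^{-3/2}=8,\qquad \E x^{-1/2}=\tfrac85,\qquad \E x^{1/2}=\tfrac{24}{35}.
\]

\medskip
{\bf Step 1--A normal form.}
Use the eigenbasis of the marginal on leg $1$. Then $\Phi$ is a pair of matrices $\psi^0,\psi^1$, with four rows indexed by legs $2,3$, such that
\[
|\psi^0|^2=1-\lambda_1,\qquad|\psi^1|^2=\lambda_1,\qquad\tr\big((\psi^0)^\dagger\psi^1\big)=0 .
\]
The impurity of $\Phi_U$ is the ratio of the two singular values of
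\[
M=A^{\mathsf T}\psi^0+B^{\mathsf T}\psi^1 .
\]
A unitary on the four rows can be absorbed in $U$. So we may assume that $\psi^0$ is diagonal, with entries $\sigma_1\ge\dots\ge\sigma_4\ge0$.

Projecting legs $2$ and $3$ on their top eigenvectors approximates $\psi^0$ by a matrix of rank at most one, with squared error at most $\mu$. Projecting only one of them gives rank at most two. By the Eckart--Young theorem,
\begin{gather}\label{eq:sigma}
\nu:=\sum_{k\ge2}\sigma_k^2\le\mu,\qquad\sigma_3^2+\sigma_4^2\le\min(\lambda_2,\lambda_3),\qquad\sigma_1^2\ge1-\lambda_1-\mu .
\end{gather}
Also, $BB^\dagger$ is a projection of rank two with first diagonal entry $1-x$. By (b), for $y\in\bbC^4$,
\begin{gather}\label{eq:Bmean}
\E\big[|B^{\mathsf T}y|^2\,\big|\,x\big]=(1-x)|y_1|^2+\frac{1+x}3\sum_{k\ge2}|y_k|^2 .
\end{gather}

\medskip
{\bf Step 2--Two upper bounds.}
Let $\chi$ be the first column of $\psi^1$, and let $B_2$ be the second column of $B$. The larger singular value of $M$ is at least the length of its first column, which is
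\[
\sigma_1\sqrt x\,|e_1+y|,\qquad y:=\frac{B^{\mathsf T}\chi}{\sigma_1\sqrt x}.
\]
The smaller singular value is at most the length of the second row of $M$.

Multiply the two columns of $B$ by independent uniform phases. The first length depends only on the first phase, and the second length only on the second phase. Averaging and using Jensen's inequality, we get
\begin{gather}\label{eq:basic}
\sigma_1F\le\E\frac{J\sqrt K}{\sqrt x},\qquad
J^2:=\sum_{k\ge2}\sigma_k^2|A_{k2}|^2+|B_2^{\mathsf T}\psi^1|^2\le\lambda_1+\mu,
\end{gather}
where $K:=\big((1+|y|^2)^2-4|y_1|^2\big)^{-1/2}$ is the phase average of $|e_1+y|^{-2}$.

Next replace $B$ by $BW$, with $W$ Haar distributed. This fixes $|y|$ and makes $|y_1|^2/|y|^2$ uniform on $[0,1]$. Direct integration gives
\[
\E_WK=\min(1,|y|^{-2}),\qquad\E_W(K-1)_+\le|y|^2/4 .
\]
The second bound is an equality for $|y|\le1$. For $|y|>1$ it follows because $K$ increases when $y$ is replaced by $y/|y|^2$.

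The Cauchy--Schwarz inequality in $W$ turns \eqref{eq:basic} into
\begin{gather}\label{eq:I}
\sigma_1F\le\E\frac{\tilde J}{\sqrt x},\qquad
\tilde J^2:=\sum_{k\ge2}\sigma_k^2|A_{k2}|^2+\tfrac12|B^{\mathsf T}\psi^1|^2 .
\end{gather}
Using $\sqrt K\le1+\frac12(K-1)_+$ instead, we obtain
\begin{gather}\label{eq:II}
\sigma_1F\le\E\frac J{\sqrt x}+\frac{\sqrt{\lambda_1+\mu}}{8\sigma_1^2}\,\E\frac{|B^{\mathsf T}\chi|^2}{x^{3/2}} .
\end{gather}
In each of the next three steps we use, with a suitable weight $g>0$, the inequality
\begin{gather}\label{eq:CS}
\Big(\E\frac Z{\sqrt x}\Big)^2\le\E\frac g{\sqrt x}\ \E\frac{Z^2}{g\sqrt x}.
\end{gather}

\medskip
{\bf Step 3--The case $\max_ip_i\le6/7$.}
We have $\E[(1-x)x^{-1/2}]=\frac{32}{35}$ and $\frac13\E[(1+x)x^{-1/2}]=\frac{16}{21}<\frac{32}{35}$. Hence \eqref{eq:I}, \eqref{eq:Bmean} and \eqref{eq:CS} with $g=1$ give
\[
\sigma_1^2F^2\le\frac85\Big(\frac{8}{15}\nu+\frac{16}{35}\lambda_1\Big)\le\sum_ik_i\lambda_i,\qquad k_1=\frac{128}{175},\quad k_2=k_3=\frac{64}{75}.
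\]
By \eqref{eq:sigma}, it suffices to show $\sum_i(k_i+R^2)\lambda_i\le R^2$. This is the same as
\begin{gather}\label{eq:goal}
\sum_i\frac{(k_i+R^2)p_i^2}{c_i^2+p_i^2R^2}\le1 .
\end{gather}
Since $k_ip_i^2\le c_i^2$, each term is nondecreasing in $R$, and we may put $R=1$. Each term is then at most $f(p_i)$, where
\[
f(p):=\frac{(k_1+1)p^2}{c_1^2+p^2}.
\]
For $i=2,3$ this amounts to $(k_2-k_1)p_i^2\le(k_1+1)c_2^2-(k_2+1)c_1^2$. The left side is below $0.09$ and the right side is above $0.11$.

The function $f(p)/p$ increases on $[0,c_1]\supset[0,2/3]$. We may therefore merge the two smaller $p_i$, and bound the sum by $f(p)+f(1-p)$ with $p=\max_ip_i$. Put $m=p(1-p)\in[\frac6{49},\frac14]$. The inequality $f(p)+f(1-p)\le1$ is equivalent to
\[
k_1c_1^2(1-2m)+(2k_1+1)m^2\le c_1^4 .
\]
The left side is convex in $m$. Its values at the two endpoints are $0.3776\ldots$ and $0.3795\ldots$, while $c_1^4=0.3805\ldots$. This proves \eqref{eq:goal}.

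\medskip
{\bf Step 4--The case $p_2\ge6/7$ or $p_3\ge6/7$.}
By symmetry, assume $p_2\ge6/7$. Take $g=|A_{22}|$, which is independent of $x$. We have $\E g=\frac8{15}$ and $\E g^{-1}=\frac83$. Also $\E[|A_{k2}|^2\mid g,x]=(1-g^2)/2$ for $k=3,4$, and $|B^{\mathsf T}\psi^1|^2\le\lambda_1$. Hence \eqref{eq:I}, \eqref{eq:CS} and \eqref{eq:sigma} give
\[
\sigma_1^2F^2\le c_2^2\big(\sigma_2^2+2\sigma_3^2+2\sigma_4^2+\tfrac52\lambda_1\big)\le c_2^2\big(\lambda_2+\tfrac52\lambda'\big),\qquad\lambda':=\lambda_1+\lambda_3 .
\]
Write $R=c_2h_2(1+\e)$, so that $\e\le1/6$. Then $\lambda'\le(c_2/c_1)^2\e^2h_2^2\le1.2\,\e^2h_2^2$. Since $\sigma_1^2\ge1-\lambda_2-\lambda'$ and $1-\lambda_2\ge1/2$,
\[
F^2\le c_2^2\,\frac{h_2^2+5\lambda'}{1-2\lambda'}\le c_2^2h_2^2\,\frac{1+6\e^2}{1-2.4\,\e^2}.
\]
Both $1+6\e^2$ and $(1-2.4\,\e^2)^{-1}$ are at most $1+\e$. Thus $F\le R$.

\medskip
{\bf Step 5--The case $p_1\ge6/7$.}
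Put $\e=(h_2+h_3)/h_1\le1/6$. Then
\[
\mu\le\e^2h_1^2\le\tfrac1{36},\qquad\sigma_1^2\ge\tfrac{17}{36},\qquad\sigma_1^2-\sigma_2^2\ge\tfrac49 .
\]
Let $\psi'$ consist of the last three rows of $\psi^1$. We first show that it is small.

Let $e\in\bbC^4$ be the product of the top eigenvectors of legs $2$ and $3$. Let $Q$ be the projection on $e^\perp$, and let $s$ be the sine of the angle between $e$ and $e_1$. Then
\[
|Q\psi^0|^2+|Q\psi^1|^2\le\mu,\qquad|Q\psi^0|^2\ge\nu+(\sigma_1^2-\sigma_2^2)s^2,\qquad|\psi'|\le s\sqrt{\lambda_1}+|Q\psi^1| .
\]
By the Cauchy--Schwarz inequality,
\begin{gather}\label{eq:psiprime}
|\psi'|^2\le\Big(1+\frac{\lambda_1}{\sigma_1^2-\sigma_2^2}\Big)(\mu-\nu)\le\frac{17}8(\mu-\nu).
\end{gather}

For the first term of \eqref{eq:II}, take $g=|B_{12}|$. By (a), $\E[g/\sqrt x]=c_1$ and $\E[1/(g\sqrt x)]=6c_1$. By (b), the mean of $J^2$ given the first row of $U$ is
\[
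\tfrac13\nu+g^2(\lambda_1-|\psi'|^2)+\tfrac13(1-g^2)|\psi'|^2 .
\]
So \eqref{eq:CS} and \eqref{eq:psiprime} give
\[
\Big(\E\frac J{\sqrt x}\Big)^2\le c_1^2\big(\lambda_1+2\nu+\tfrac23|\psi'|^2\big)\le c_1^2(\lambda_1+2\mu).
\]

For the second term, the orthogonality of $\psi^0$ and $\psi^1$ gives $\sigma_1\chi_1=-\sum_{k\ge2}\sigma_k\psi^1_{kk}$. Hence $|\chi_1|^2\le\nu|\psi'|^2/\sigma_1^2\le|\psi'|^2/17$. By \eqref{eq:Bmean} and \eqref{eq:psiprime},
\[
\frac1{8\sigma_1^2}\E\frac{|B^{\mathsf T}\chi|^2}{x^{3/2}}\le\frac{9}{34}\Big(\frac{32}5|\chi_1|^2+\frac{16}5|\psi'|^2\Big)\le\frac{171}{85}\mu\le2.6\,c_1\mu .
\]
Putting the two terms together,
\[
F\le c_1\sqrt{\frac{\lambda_1+2\mu}{1-\lambda_1-\mu}}\,(1+2.6\,\mu)\le c_1h_1\,\frac{(1+2\e^2)(1+2.6\,\e^2)}{\sqrt{1-2\e^2}} .
\]
The last fraction is convex in $\e$. It equals $1$ at $\e=0$ and $1.1646\ldots<7/6$ at $\e=1/6$, so it is at most $1+\e$. Therefore $F\le c_1(h_1+h_2+h_3)\le R$. \qed

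\end{document}
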